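\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Polar factors beyond the Frobenius norm]
{Sharp perturbation bounds for polar factors in the spectral norm and in unitarily invariant norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find best constants in the perturbation theory of the generalized polar decomposition $A=QH$ beyond the Frobenius norm. If $A$ and $\wt A=A+E$ have rank $r$, then
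$\|Q-\wt Q\|\le\frac{1+\sqrt{17}}{2}\,\|E\|/(\sigma_r+\wt\sigma_r)$
in every unitarily invariant norm, and the constant is best possible. This settles the problem left open when Xu and Zhang disproved W.~Li's conjecture that the constant is $2$. We also show that, except for $2\times2$ matrices, the constant $2$ is valid only for multiples of the Frobenius norm. For the positive factor we compute the exact Lipschitz constant of $A\mapsto|A|$ in the spectral norm for matrices of every size. For $n\times n$ matrices it is the Lebesgue constant of interpolation at $n$ Chebyshev nodes. Finally, we determine how the best coefficients depend on all the singular values, up to an absolute factor for $Q$ and up to an additive absolute constant for $H$.
\end{abstract}

\subjclass[2020]{15A45, 15A60, 47A30, 47A55, 65F35}
\keywords{Generalized polar decomposition, subunitary polar factor, matrix absolute value, unitarily invariant norm, spectral norm, Hadamard product}

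\maketitle

\section{Introduction}

We write $\C^{m\times n}$ for the complex $m\times n$ matrices and $\C_r^{m\times n}$ for those of rank $r\ge1$. The symbol $\|\cdot\|$ stands for a unitarily invariant norm. The Frobenius, spectral, trace and Ky Fan norms are $\|\cdot\|_F$, $\|\cdot\|_\infty$, $\|\cdot\|_1$ and $\|\cdot\|_{(k)}$. We put $|A|=(A^*A)^{1/2}$ and $\sgn0=0$, and $\circ$ is the entrywise product.

A compact singular value decomposition $A=U_1\Sigma_1V_1^*$ produces the subunitary polar factor $Q=U_1V_1^*$ and the positive polar factor $H=|A|$. Throughout,
\begin{equation}\label{gpd}
A=QH\qquad\text{and}\qquad \wt A=A+E=\wt Q\wt H
\end{equation}
are the generalized polar decompositions obtained in this way. When $A$ and $\wt A$ have ranks $r$ and $s$, their nonzero singular values are $\sigma_1\ge\dots\ge\sigma_r$ and $\wt\sigma_1\ge\dots\ge\wt\sigma_s$.

Bounding the changes in $Q$ and $H$ by the size of $E$ is a basic problem of matrix perturbation theory; see \cite{Bha97,Hig86,LiR95,Mat93a}. In the Frobenius norm the best constants are given by the following results of \cite{LS02,CL08} and \cite{AY81,Kit86}.

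\begin{thm}[Li--Sun, Chen--Li]\label{known1}
Let $A\in\C_r^{m\times n}$ and $\wt A\in\C_s^{m\times n}$ be as in \eqref{gpd}. Then $\|Q-\wt Q\|_F\le\|E\|_F/\min\{\sigma_r,\wt\sigma_s\}$. If $r=s$, then
\begin{equation}\label{LS}
\|Q-\wt Q\|_F\le\frac{2}{\sigma_r+\wt\sigma_r}\|E\|_F .
\end{equation}
\end{thm}

\begin{thm}[Araki--Yamagami, Kittaneh]\label{known2}
Let $A,\wt A\in\C^{m\times n}$ be as in \eqref{gpd}. Then
\[
\|H-\wt H\|_F^2+\bigl\||A^*|-|\wt A^*|\bigr\|_F^2\le2\|E\|_F^2 .
\]
In particular, $\|H-\wt H\|_F\le\sqrt2\,\|E\|_F$.
\end{thm}

Xu and Zhang \cite{XZ25} sharpened these bounds for prescribed lists of singular values. They treat squared Frobenius norms as affine functions on a polytope, a method that is tied to this norm. For other norms, including the spectral norm, even the best constants have been unknown.

Consider first the subunitary factor. R.-C.~Li \cite{LiR95} proved \eqref{LS} in every unitarily invariant norm for nonsingular square matrices. For general matrices of equal rank, W.~Li \cite{LiW08} proved it with $3$ in place of $2$ and conjectured that $2$ suffices; see \cite{Zhu18} for later bounds. Xu and Zhang \cite{XZ25} refuted the conjecture by an example in the spectral norm, which forces the constant to exceed $2.1$. Our first theorem gives the true value.

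\begin{thm}\label{thmQ}
Let $A,\wt A\in\C_r^{m\times n}$ be as in \eqref{gpd}. Then, for every unitarily invariant norm,
\[
\|Q-\wt Q\|\le\frac{1+\sqrt{17}}{2}\cdot\frac{\|E\|}{\sigma_r+\wt\sigma_r}.
\]
Whenever $2\le r<\min\{m,n\}$, the constant $(1+\sqrt{17})/2=2.5615\ldots$ is best possible for the spectral norm, even for real matrices.
\end{thm}

The bound of Chen and Li has a sharp extension as well.

\begin{thm}\label{thmQrs}
Let $A\in\C_r^{m\times n}$ and $\wt A\in\C_s^{m\times n}$ be as in \eqref{gpd}. Then, for every unitarily invariant norm,
\[
\|Q-\wt Q\|\le\frac{1+\sqrt{17}}{4}\cdot\frac{\|E\|}{\min\{\sigma_r,\wt\sigma_s\}}.
\]
No smaller constant is valid for all ranks and all unitarily invariant norms.
\end{thm}

The failure of Li's conjecture is not special to the spectral norm. In fact, \eqref{LS} characterizes the Frobenius norm.

\begin{thm}\label{thmF}
Let $(m,n)\ne(2,2)$. A unitarily invariant norm on $\C^{m\times n}$ satisfies
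\begin{equation}\label{Liconj}
\|Q-\wt Q\|\le\frac{2}{\sigma_r+\wt\sigma_r}\|E\|
\end{equation}
for all $r$ and all $A,\wt A\in\C_r^{m\times n}$ if and only if it is a multiple of $\|\cdot\|_F$.
\end{thm}

Next, let $r\le s$ and prescribe both lists of singular values. For $0\le k\le r$, consider the diagonal matrices
\begin{align*}
\wt\Sigma&=\diag(\wt\sigma_1,\dots,\wt\sigma_s),\\
A_k&=\diag(\sigma_1,\dots,\sigma_{r-k})\oplus0_{s-r}\oplus\diag(-\sigma_r,\dots,-\sigma_{r-k+1}),
\end{align*}
padded with zeros to size $m\times n$. They differ by $E_k=\wt\Sigma-A_k$, and their subunitary factors differ by $D_k=0_{r-k}\oplus I_{s-r}\oplus2I_k$. Put
\[
\Gamma=\max_{0\le k\le r}\frac{\|D_k\|}{\|E_k\|},
\]
ignoring a quotient $0/0$. Xu and Zhang \cite{XZ25} proved that $\Gamma$ is the best coefficient in the Frobenius norm. Theorem~\ref{thmQ} implies that the same pairs are extremal, up to an absolute factor, in every unitarily invariant norm.

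\begin{cor}\label{corQ}
Fix a unitarily invariant norm and the two lists of singular values. The least $C$ such that $\|Q-\wt Q\|\le C\|E\|$ for all pairs with these singular values satisfies $\Gamma\le C\le13\,\Gamma$.
\end{cor}

We turn to the positive factor. Kato \cite{Kat73} showed that in the spectral norm the map $A\mapsto|A|$ has no Lipschitz constant independent of the dimension. For $n\times n$ matrices the best constant has order $\log n$; see Davies \cite{Dav88}, Mathias \cite{Mat93b} and Bhatia \cite{Bha10}. Mathias derived upper and lower bounds for it from his evaluation of the norm of entrywise multiplication by $[\sgn(i-j)]_{i,j=1}^N$, which equals
\[
\gamma_N=\frac1N\sum_{j=1}^N\Bigl|\cot\frac{(2j-1)\pi}{2N}\Bigr|.
\]
As far as we know, the exact constant has not been determined before.

\begin{thm}\label{thmH}
Let $A,\wt A\in\C^{m\times n}$ be as in \eqref{gpd}, and let $N=\min\{2n,2m+1\}$. Then
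\[
\|H-\wt H\|_\infty\le\gamma_N\|E\|_\infty .
\]
The constant is best possible for every $m$ and $n$. When $m=n$, it is already best possible for real symmetric matrices.
\end{thm}

For square matrices the same constant gives Kittaneh's form of the inequality in all unitarily invariant norms.

\begin{thm}\label{thmK}
Let $A,\wt A\in\C^{n\times n}$ be as in \eqref{gpd}. Then, for every unitarily invariant norm,
\[
\bigl\|(|A^*|-|\wt A^*|)\oplus(H-\wt H)\bigr\|\le\gamma_{2n}\|E\oplus E\|.
\]
If $A$ and $\wt A$ are normal, then $\|H-\wt H\|\le\gamma_{2n}\|E\|$. In both statements $\gamma_{2n}$ is best possible for the spectral norm.
\end{thm}

\begin{rem}
The first values are $\gamma_2=1$, $\gamma_3=2/\sqrt3$ and $\gamma_4=\sqrt2$. The number
\[
\gamma_{2n}=\frac1n\sum_{j=1}^n\cot\frac{(2j-1)\pi}{4n}
\]
is the Lebesgue constant of interpolation at the zeros of the $n$th Chebyshev polynomial. It is classical \cite[Section~1.3]{Riv90} that
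\begin{equation}\label{leb}
\frac2\pi\log n+0.96<\gamma_{2n}\le\frac2\pi\log n+1,\qquad n\ge1.
\end{equation}
\end{rem}

The singular values of $A$ can take the place of the dimension. Define
\[
\nu(A)=1+\sum_{j=1}^{r-1}\frac{\sigma_j-\sigma_{j+1}}{\sigma_j+\sigma_{j+1}},
\]
which measures the number of scales that they occupy.

\begin{thm}\label{thmnu}
Fix $A\in\C_r^{m\times n}$, and let $L(A)$ be the least constant such that $\|H-\wt H\|_\infty\le L(A)\|E\|_\infty$ for all $E\in\C^{m\times n}$. Then
\[
\frac2\pi\log\nu(A)\le L(A)\le\frac2\pi\log\nu(A)+2 .
\]
\end{thm}

\begin{rem}
We have $\nu(A)\le\min\{r,\,1+\frac12\log(\sigma_1/\sigma_r)\}$. Theorem~\ref{thmnu} therefore contains both the logarithmic bound in the dimension and a doubly logarithmic bound in $\sigma_1/\sigma_r$. A bound of the second kind, with an unspecified constant, follows from the work of Aleksandrov and Peller \cite[Section~4]{AP11}.
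\end{rem}

\begin{rem}
Two related constants are not determined here. One is the best constant in Theorem~\ref{thmQ} for the subclass $r=n<m$. The other is the analogue of Theorem~\ref{thmH} for the trace norm and non-normal matrices.
\end{rem}

\noindent\textbf{Organization of this paper.}
Section~\ref{s2} collects the facts about entrywise products that we need, together with a scalar inequality that produces the constant in Theorem~\ref{thmQ}. The results stated above are proved in Section~\ref{s3}.

\section{Basic Lemmas}\label{s2}

The first two lemmas are standard. The second goes back to Schur and, for unitarily invariant norms, to Ando, Horn and Johnson \cite{AHJ87}. Adjoints of linear maps refer to the trace inner product.

\begin{lem}\label{interp}
Let $\Phi$ be a linear map on $\C^{l\times l}$ such that $\|\Phi(Z)\|_\infty\le C\|Z\|_\infty$ and $\|\Phi^*(Z)\|_\infty\le C\|Z\|_\infty$ for all $Z$. Then $\|\Phi(Z)\|\le C\|Z\|$ for every unitarily invariant norm.
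\end{lem}

\begin{proof}
By duality, $\|\Phi(Z)\|_1\le C\|Z\|_1$. The formula
\[
\|Z\|_{(k)}=\min\{\|Z'\|_1+k\|Z''\|_\infty:Z=Z'+Z''\}
\]
gives the bound for the Ky Fan norms, and Fan's dominance theorem gives it in general; see \cite[Section~IV.2]{Bha97}.
\end{proof}

\begin{lem}\label{schur}
Let $M=[\langle f_i,g_j\rangle]_{i,j=1}^l$, where $f_i,g_j$ lie in a real Hilbert space. Then, for $u,v\in\C^l$ and $Z\in\C^{l\times l}$,
\[
|u^*(M\circ Z)v|\le\|Z\|_\infty\Bigl(\sum_i|u_i|^2\|f_i\|^2\Bigr)^{1/2}\Bigl(\sum_j|v_j|^2\|g_j\|^2\Bigr)^{1/2}.
\]
Moreover, $\|M\circ Z\|\le\max_i\|f_i\|\max_j\|g_j\|\,\|Z\|$ for every unitarily invariant norm.
\end{lem}

\begin{proof}
Let $f_{ik},g_{jk}$ be coordinates in an orthonormal basis, and put $u^{(k)}=(u_if_{ik})_i$ and $v^{(k)}=(v_jg_{jk})_j$. Then $u^*(M\circ Z)v=\sum_k(u^{(k)})^*Zv^{(k)}$, and the Cauchy--Schwarz inequality gives the first claim. The map $Z\mapsto M\circ Z$ is self-adjoint, so Lemma~\ref{interp} gives the second.
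\end{proof}

From now on,
\[
c=\frac{1+\sqrt{17}}4,\qquad\text{so that}\qquad 2c^2=c+2,\qquad 1<c<\frac43 .
\]
The following inequality is the key to the subunitary factor.

\begin{lem}\label{key}
Let $a\ge b>0$ and $a+b=1$. Put
\[
\lambda=\min\Bigl\{c,\frac2{1+a}\Bigr\},\qquad
\alpha=\frac{1-\lambda a}{b},\qquad
\beta=\frac{1-\lambda b}{a}.
\]
Then
\begin{equation}\label{order}
0\le\lambda-1\le1-\lambda a\le1-\lambda b .
\end{equation}
Moreover, for all $u_1,u_2,v_1,v_2\ge0$ with $u_1^2+u_2^2=v_1^2+v_2^2=1$,
\begin{equation}\label{keyineq}
\sqrt{u_1^2+\lambda^2u_2^2}\,\sqrt{v_1^2+\lambda^2v_2^2}+u_1v_1+\alpha u_1v_2+\beta u_2v_1\le2c .
\end{equation}
\end{lem}

\begin{proof}
The inequalities \eqref{order} follow from $1\le\lambda\le2/(1+a)$ and $b\le a$. With $t=b/a$ we have
\begin{equation}\label{ab}
\alpha=1-\frac{\lambda-1}{t},\qquad\beta=1-(\lambda-1)t,
\end{equation}
and $\alpha,\beta\in[0,1]$. Set
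\[
d=2-c,\qquad\delta=c-\lambda,\qquad\theta=2c-\lambda^2=cd+\delta(2c-\delta),\qquad\rho=\sqrt{\frac{\theta}{cd}}\ge1 .
\]
Then $\frac23<d<1$, and the equation $2c^2=c+2$ yields
\begin{equation}\label{ids}
\begin{gathered}
c(2c-1)=2,\qquad 2c(c-1)=d,\qquad c^2(1+2d)=4,\\
4(1-cd)=4(c-1)^2=d(2d-1).
\end{gathered}
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{step1}
(\rho-1)(\alpha+\beta)\le2\delta .
\end{equation}
If $\delta=0$, both sides vanish. If $\delta>0$, then $\lambda=2/(1+a)=1+t/(2+t)$, and hence
\[
\delta=\frac{d\,(1/c-t)}{2+t},\qquad
\alpha+\beta=2d+2\delta-\frac{(1-t)^2}{2+t}.
\]
In particular $t<1/c$. Since $4(1-1/c)=6-4c>d$, the AM--GM inequality gives
\[
(1-t)^2\ge4(1-1/c)(1/c-t)\ge d\,(1/c-t).
\]
Thus $\alpha+\beta\le2d+\delta$, and it suffices to prove $\rho\le1+2\delta/(2d+\delta)$. After squaring, this reads
\[
\frac{2c-\delta}{cd}\le\frac{8(d+\delta)}{(2d+\delta)^2}.
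\]
It holds because
\[
8cd(d+\delta)-(2c-\delta)(2d+\delta)^2=\delta\bigl((2d+\delta)^2-2c\delta\bigr)
\]
and $2c\delta\le2c(c-1)=d<1<(2d+\delta)^2$.

\emph{Step 2.} We claim that the numbers
\[
\kappa_1=2c-1-\frac{\alpha^2}{\theta},\qquad\kappa_2=2c-1-\frac{\beta^2}{\theta}
\]
are positive and satisfy $\kappa_1\kappa_2\ge1$. By \eqref{ab}, $(1-\alpha)(1-\beta)=(\lambda-1)^2$. Together with \eqref{step1} this gives
\[
\theta+\alpha\beta=\alpha+\beta+2\delta\ge\rho(\alpha+\beta).
\]
Put $p=\alpha/\rho$, $q=\beta/\rho$ and $z=pq$; all three lie in $[0,1]$. Dividing by $\rho^2$, we obtain $p+q\le cd+z$. It follows that $(1-\sqrt z)^2\ge1-cd=(c-1)^2$, so $z\le d^2$. By \eqref{ids},
\[
cd\,\kappa_1=2d-p^2>0,\qquad cd\,\kappa_2=2d-q^2>0,
\]
and
\begin{align*}
c^2d^2\kappa_1\kappa_2&=(2d+z)^2-2d(p+q)^2\\
&\ge(2d+z)^2-2d(cd+z)^2\\
&=c^2d^2+(2d-1)\,z\,(d^2-z)\ \ge\ c^2d^2 .
\end{align*}

\emph{Step 3.} By the AM--GM inequality, twice the left side of \eqref{keyineq} is at most
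\[
u_1^2+v_1^2+\lambda^2(u_2^2+v_2^2)+2u_1v_1+\frac{\alpha^2}{\theta}u_1^2+\theta v_2^2+\frac{\beta^2}{\theta}v_1^2+\theta u_2^2 .
\]
Since $\lambda^2+\theta=2c$, this equals $4c-(\kappa_1u_1^2+\kappa_2v_1^2-2u_1v_1)$. By Step~2 it is at most $4c$.
\end{proof}

The remaining lemmas concern the positive factor. Let $S_N=[\sgn(i-j)]_{i,j=1}^N$, where $N\ge2$. The next result is due to Mathias \cite{Mat93b}; we include its short proof.

\begin{lem}[Mathias]\label{mathias}
We have $\|S_N\|_1=N\gamma_N$. If the real numbers $\xi_1,\dots,\xi_l$, $\eta_1,\dots,\eta_l$ take at most $N$ distinct values altogether, then
\[
\bigl\|[\sgn(\xi_i-\eta_j)]\circ Z\bigr\|\le\gamma_N\|Z\|
\]
for all $Z\in\C^{l\times l}$ and every unitarily invariant norm.
\end{lem}

\begin{proof}
The vectors $N^{-1/2}(\zeta^j)_{j=1}^N$ with $\zeta^N=-1$ form an orthonormal basis of eigenvectors of $S_N$, with eigenvalues $(\zeta+1)/(\zeta-1)$. Hence every diagonal entry of $|S_N|$ equals $\gamma_N$, and $\|S_N\|_1=N\gamma_N$. As $S_N$ is real and normal, $S_N=|S_N|^{1/2}O|S_N|^{1/2}$ for a real contraction $O$. So $S_N=[\langle f_i,g_j\rangle]$ with $f_i=|S_N|^{1/2}e_i$ and $g_j=O|S_N|^{1/2}e_j$, and these vectors have squared length at most $\gamma_N$. The matrix $[\sgn(\xi_i-\eta_j)]$ arises from $S_N$ by selecting rows and columns, with repetitions allowed. Now apply Lemma~\ref{schur}.
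\end{proof}

Define
\[
\psi(x,y)=\frac{x+y}{|x|+|y|},\qquad\psi(0,0)=0,
\]
so that $|x|-|y|=\psi(x,y)(x-y)$ for all real $x,y$. The idea of comparing such kernels with triangular sign patterns comes from \cite{Dav88,Mat93b}. To lose nothing in the comparison, we write $\psi$ as an exact average of sign patterns, using P\'olya's device of mixing triangular kernels.

\begin{lem}\label{round}
There is a random odd nondecreasing function $\varphi\colon\R\to\R$ such that
\begin{align}
\mathbb P\{\varphi(x)\ne\varphi(y)\}&=\frac{|x-y|}{x+y}&&(x,y>0),\label{prob}\\
\mathbb E\,\sgn\bigl(\varphi(x)+\varphi(y)\bigr)&=\psi(x,y)&&(x,y\in\R).\label{avg}
\end{align}
\end{lem}

\begin{proof}
The function $\chi(u)=\tanh(u/2)$ is concave on $[0,\infty)$, and integration by parts shows that $-h\chi''(h)$ is a probability density on $(0,\infty)$. Let $h$ have this density, and let $\omega$ be independent of $h$ and uniform on $[0,1)$. Put $\varphi(0)=0$ and
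\[
\varphi(x)=\sgn(x)\exp\bigl\lfloor\omega+h^{-1}\log|x|\bigr\rfloor\qquad(x\ne0).
\]
For $x,y>0$ and $u=|\log(x/y)|$, the left side of \eqref{prob} equals
\[
-\int_0^\infty\min\{u/h,1\}\,h\chi''(h)\,dh=\chi(u)=\frac{|x-y|}{x+y}.
\]
If $xy\ge0$, then $\sgn(\varphi(x)+\varphi(y))=\psi(x,y)$ for every outcome. If $x>0>y$, the sign in \eqref{avg} is $\sgn(\varphi(x)-\varphi(|y|))$. By monotonicity and \eqref{prob}, its mean is $(x-|y|)/(x+|y|)=\psi(x,y)$. The case $y>0>x$ is symmetric.
\end{proof}

The last lemma supplies the extremal perturbations.

\begin{lem}\label{fold}
Let $k=\lfloor N/2\rfloor$ and $k'=\lceil N/2\rceil$. Let $v\in\R^{k'}$ be the unit vector with $v_i=\sqrt{2/N}$ for $i\le k$ and, if $N$ is odd, $v_{k+1}=\sqrt{1/N}$. Then the $k\times k'$ matrix
\[
G_N=\bigl[v_iv_j\bigl(1+\sgn(j-i)\bigr)\bigr]
\]
satisfies $\|G_N\|_1=\gamma_N$. If $N$ is even, $O$ is the unitary polar factor of $G_N$ and $\Theta=\diag((-1)^i)_{i=1}^k$, then $\Theta O$ is real symmetric.
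\end{lem}

\begin{proof}
Consider the orthonormal basis of $\R^N$ consisting of the vectors $(e_{N+1-i}-e_i)/\sqrt2$ for $i\le k$, followed by $(e_{N+1-j}+e_j)/\sqrt2$ for $j\le k$ and, if $N$ is odd, by $e_{k+1}$. Computing entries shows that in this basis $S_N$ has the matrix
\[
\frac N2\begin{pmatrix}0&G_N\\-G_N^*&0\end{pmatrix}.
\]
Thus $\|G_N\|_1=\|S_N\|_1/N=\gamma_N$.

If $N=2k$, then $kG_N=(I+J)(I-J)^{-1}$, where $J$ is the upper shift matrix. Since $\Theta J\Theta=-J$, the real matrix $B=k\Theta G_N$ satisfies $B^{-1}=B$. The unitary polar factor of $B$ is $\Theta O$, and that of $B^{-1}$ is its adjoint. Hence $\Theta O=(\Theta O)^*$.
\end{proof}

\section{Proofs of Main Results}\label{s3}

We work with the Hermitian dilation of $A$, for which
\[
\mathcal A=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad
\sgn\mathcal A=\begin{pmatrix}0&Q\\Q^*&0\end{pmatrix},\qquad
|\mathcal A|=|A^*|\oplus H .
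\]
The nonzero eigenvalues of $\mathcal A$ are $\pm\sigma_1,\dots,\pm\sigma_r$. Let $\wt{\mathcal A}$ and $\mathcal E$ be the dilations of $\wt A$ and $E$. A dilation repeats each nonzero singular value twice. By Fan's dominance theorem, an inequality between two dilations that holds in all unitarily invariant norms therefore passes to the original matrices.

Write $\mathcal A=U\diag(x_i)U^*$ and $\wt{\mathcal A}=V\diag(y_j)V^*$ with $U,V$ unitary, listing the nonzero eigenvalues first. Put $W=U^*V=[w_{ij}]$. For every function $f$ on $\R$,
\begin{equation}\label{doi}
U^*\bigl(f(\mathcal A)-f(\wt{\mathcal A})\bigr)V=\bigl[(f(x_i)-f(y_j))\,w_{ij}\bigr].
\end{equation}

\medskip
\noindent\textbf{Proof of Theorems \ref{thmQ} and \ref{thmQrs}.}
Let $a\ge b>0$ and $a+b=1$, and suppose that $\sigma_r\ge a$ and $\wt\sigma_s\ge b$. We show that
\begin{equation}\label{goal}
\|Q-\wt Q\|\le2c\,\|E\|\qquad\text{if }a=b\text{ or }r=s .
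\end{equation}
After scaling, and exchanging $A$ with $\wt A$ if necessary, these two cases give the inequalities of Theorems~\ref{thmQrs} and~\ref{thmQ}, respectively. Put
\[
F=[(x_i-y_j)w_{ij}],\qquad D=[(\sgn x_i-\sgn y_j)w_{ij}].
\]
By \eqref{doi}, it suffices to prove $\|D\|\le2c\|F\|$ in all unitarily invariant norms.

Partition every matrix $Z$ of order $m+n$ into blocks $Z_{11},Z_{12},Z_{21},Z_{22}$, where $Z_{11}$ has size $2r\times2s$; empty blocks are ignored. With $X=\diag(x_1,\dots,x_{2r})$ and $Y=\diag(y_1,\dots,y_{2s})$, we have
\begin{equation}\label{blocks}
F_{12}=XW_{12},\qquad F_{21}=-W_{21}Y,\qquad F_{22}=D_{22}=0 .
\end{equation}
Also $\|X^{-1}\|_\infty\le1/a$ and $\|Y^{-1}\|_\infty\le1/b$.

Take $\lambda,\alpha,\beta$ from Lemma~\ref{key}. Set $\hat x_i=\max\{|x_i|,a\}$ and $\hat y_j=\max\{|y_j|,b\}$. Let $p_i=1$ if $x_i\ne0$ and $p_i=\lambda$ if $x_i=0$, and define $q_j$ from $y_j$ in the same way. Consider
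\[
M=\Bigl[\frac{p_iq_j-\sgn x_i\,\sgn y_j}{\hat x_i+\hat y_j}\Bigr].
\]
The matrices $M\circ F$ and $D$ have the same diagonal blocks, and
\begin{equation}\label{rest}
D-M\circ F=\begin{pmatrix}0&RW_{12}\\-W_{21}\wt R&0\end{pmatrix},
\end{equation}
where $R$ and $\wt R$ are diagonal with entries
\[
R_{ii}=\sgn x_i\Bigl(1-\frac{\lambda|x_i|}{|x_i|+b}\Bigr),\qquad
\wt R_{jj}=\sgn y_j\Bigl(1-\frac{\lambda|y_j|}{a+|y_j|}\Bigr).
\]
Here $|x_i|/(|x_i|+b)\in[a,1)$ and $|y_j|/(a+|y_j|)\in[b,1)$. Hence \eqref{order} gives
\[
\|R\|_\infty\le1-\lambda a=\alpha b,\qquad\|\wt R\|_\infty\le1-\lambda b=\beta a .
\]

We now write the right side of \eqref{rest} as $\Psi(F)$ for a suitable linear map $\Psi$. If $a=b$, take
\[
\Psi(Z)=\begin{pmatrix}0&RX^{-1}Z_{12}\\Z_{21}Y^{-1}\wt R&0\end{pmatrix}.
\]
If $a>b$ and $r=s$, we recover each off-diagonal block from the opposite block of $F$. In this case $W_{11}$ is square, so $W_{12}W_{12}^*=I-W_{11}W_{11}^*$ and $W_{21}^*W_{21}=I-W_{11}^*W_{11}$ have the same eigenvalues. Thus $W_{12}$ and $W_{21}$ have the same nonzero singular values. Their compact singular value decompositions provide contractions $S,T$ with
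\[
W_{12}=SW_{21}T,\qquad W_{21}=S^*W_{12}T^* .
\]
Take
\[
\Psi(Z)=-\begin{pmatrix}0&RSZ_{21}Y^{-1}T\\S^*X^{-1}Z_{12}T^*\wt R&0\end{pmatrix}.
\]
In both cases, \eqref{blocks} and \eqref{rest} show that $\Phi(Z)=M\circ Z+\Psi(Z)$ satisfies $\Phi(F)=D$.

Let $\|Z\|_\infty\le1$. The $(1,2)$ and $(2,1)$ blocks of $\Psi(Z)$ have spectral norms at most $\alpha$ and $\beta$, respectively. Those of $\Psi^*(Z)$ have spectral norms at most $\beta$ and $\alpha$; note that $\alpha=\beta$ when $a=b$. The diagonal blocks of both matrices vanish. To estimate $M\circ Z$, write
\[
\frac1{\hat x_i+\hat y_j}=\int_0^\infty e^{-(\hat x_i-a+\frac12)\tau}\,e^{-(\hat y_j-b+\frac12)\tau}\,d\tau .
\]
Both factors in the integrand have norm at most $1$ in $L^2(0,\infty)$.

Let $u,v$ be unit vectors whose two blocks have lengths $u_1,u_2$ and $v_1,v_2$. Applying Lemma~\ref{schur} to each of the two terms of $M$, we get
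\[
|u^*\Phi(Z)v|\le\sqrt{u_1^2+\lambda^2u_2^2}\,\sqrt{v_1^2+\lambda^2v_2^2}+u_1v_1+\alpha u_1v_2+\beta u_2v_1 .
\]
By Lemma~\ref{key}, this is at most $2c$. For $\Phi^*$ we obtain the same expression with $\alpha$ and $\beta$ exchanged, and Lemma~\ref{key} applies with $u$ and $v$ exchanged. Lemma~\ref{interp} now gives $\|D\|\le2c\|F\|$, which proves \eqref{goal}.

For sharpness, let
\[
A=\diag(1,-1,0),\qquad P=\diag(1,1,0),\qquad
Z=\begin{pmatrix}0&1&\sqrt2\\1&0&\sqrt2\\\sqrt2&\sqrt2&0\end{pmatrix}.
\]
Since $A$ has distinct diagonal entries and $Z$ has zero diagonal, $Z=KA-AK$ for a real skew-symmetric $K$. For $0<\varepsilon<1$, put $\wt A=e^{\varepsilon K}(A-\varepsilon P)e^{-\varepsilon K}$. Then both matrices have rank $2$, $Q=A$, $\wt Q=e^{\varepsilon K}Ae^{-\varepsilon K}$, and
\[
\sigma_2+\wt\sigma_2=2-\varepsilon,\qquad
\wt Q-Q=\varepsilon Z+O(\varepsilon^2),\qquad
E=\varepsilon(Z-P)+O(\varepsilon^2).
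\]
In the basis $(e_1-e_2)/\sqrt2$, $(e_1+e_2)/\sqrt2$, $e_3$, the matrices $Z$ and $Z-P$ become
\[
(-1)\oplus\begin{pmatrix}1&2\\2&0\end{pmatrix}\qquad\text{and}\qquad(-2)\oplus\begin{pmatrix}0&2\\2&0\end{pmatrix}.
\]
Their spectral norms are $2c$ and $2$. So $\|Q-\wt Q\|_\infty/\|E\|_\infty\to c$ as $\varepsilon\to0$, and the constants in both theorems are best possible. For general $2\le r<\min\{m,n\}$, add the direct summand $I_{r-2}$ to both matrices and pad with zeros. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thmF}.}
Multiples of the Frobenius norm satisfy \eqref{Liconj} by Theorem~\ref{known1}. Conversely, assume \eqref{Liconj}. Passing to adjoints, we may suppose that $m\ge n$. If $n=1$, every unitarily invariant norm is a multiple of $\|\cdot\|_F$. So let $n\ge2$; then $m\ge3$.

Let $Q\ne0$ be a partial isometry and $P=Q^*Q$. Suppose that $X\in\C^{m\times n}$ satisfies
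\begin{equation}\label{tangent}
Q^*XP\ \text{ is skew-Hermitian},\qquad(I-QQ^*)X(I-P)=0 .
\end{equation}
In orthonormal bases in which $Q=I\oplus0$, one sees that $X=KQ+QL$ with skew-Hermitian $K$ and $L$. Let $\Delta=P\Delta P$ be Hermitian. Apply \eqref{Liconj} to $A=Q$ and $\wt A=e^{\varepsilon K}Q(I+\varepsilon\Delta)e^{\varepsilon L}$, whose subunitary factor is $e^{\varepsilon K}Qe^{\varepsilon L}$ for small $\varepsilon>0$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$, we obtain
\begin{equation}\label{minimal}
\|X\|\le\|X+Q\Delta\|.
\end{equation}

Let $g$ be the symmetric gauge function of the norm. Take a point $x\in\R^n$ with distinct positive coordinates at which $g$ is differentiable, and let $X$ be the $m\times n$ diagonal matrix with diagonal $x$. With $\mu=(x_1^2+x_2^2)^{1/2}$, define
\[
y=\frac{e_1+e_2}{\sqrt2}\in\C^m,\qquad
z=\frac{x_1e_1+x_2e_2}{\mu},\quad z'=\frac{x_2e_1-x_1e_2}{\mu}\in\C^n,
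\]
and consider the partial isometry
\[
Q=\ii\,yz^*+e_3z'^*+\ii\sum_{h=4}^ne_he_h^* .
\]
If $n=2$, then $P=I$. If $n\ge3$, then $I-P=e_3e_3^*$, and $Xe_3$ lies in the range of $Q$. In either case
\[
Q^*XP=-\ii\Bigl(\frac{\mu}{\sqrt2}\,zz^*+\sum_{h=4}^nx_he_he_h^*\Bigr),
\]
so \eqref{tangent} holds. For real $\tau$, take $\Delta=\ii\sqrt2\,\mu\tau\,(z'z^*-zz'^*)$. Then
\[
Q\Delta=\sqrt2\,\mu\tau\,(yz'^*+\ii\,e_3z^*)
\]
has diagonal $\tau(x_2,-x_1,0,\dots,0)$. The singular values of $X$ are simple and positive, so those of $X+Q\Delta$ are
\[
x+\tau(x_2,-x_1,0,\dots,0)+O(\tau^2).
\]
Since \eqref{minimal} holds for both signs of $\tau$, we conclude that $x_2\,\partial_1g(x)=x_1\,\partial_2g(x)$.

The function $g$ is Lipschitz, hence differentiable almost everywhere, and it is invariant under permutations and sign changes. Therefore $x_j\,\partial_ig=x_i\,\partial_jg$ almost everywhere on $\R^n$, for all $i\ne j$. By Fubini's theorem, $g$ is constant on almost every orbit of the rotations of the $(i,j)$ coordinate plane. By continuity, it is constant on every such orbit. These rotations generate $SO(n)$, so $g$ is a multiple of the Euclidean norm. \qed

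\medskip
\noindent\textbf{Proof of Corollary \ref{corQ}.}
The pairs $(A_k,\wt\Sigma)$ show that $C\ge\Gamma$. For the upper bound, put $\mu_0=0$ and $\mu_k=\sigma_{r+1-k}+\wt\sigma_{r+1-k}$ for $1\le k\le r$. The first $r-k$ diagonal entries of $E_k$ are those of $E_0$, and the next $s-r+k$ entries lie in $[0,\mu_k]$ when $k\ge1$. Mirsky's theorem \cite{Bha97} gives $\|E_0\|\le\|E\|$. Consequently
\[
\|D_k\|\le\Gamma\|E_k\|\le\Gamma\|E\|+\Gamma\mu_k\|D_k\|,\qquad0\le k\le r.
\]
Let $k$ be the largest index with $\Gamma\mu_k\le\frac12$. Then $\|D_k\|\le2\Gamma\|E\|$. If $k=r$, we get $\|Q-\wt Q\|\le\|Q\|+\|\wt Q\|\le2\|D_r\|\le4\Gamma\|E\|$.

Suppose that $k<r$. Keeping the singular vectors fixed, replace $\sigma_j$ and $\wt\sigma_j$ by $\sigma_{r-k}$ and $\wt\sigma_{r-k}$ for $r-k<j\le r$, and replace $\wt\sigma_j$ by $0$ for $j>r$. The two new matrices have rank $r$, and their smallest nonzero singular values add up to $\mu_{k+1}>1/(2\Gamma)$. Their distance is at most $\|E\|+\mu_{k+1}\|D_k\|$. The factor $Q$ is unchanged, while $\wt Q$ changes by at most $\|D_k\|$. By Theorem~\ref{thmQ},
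\[
\|Q-\wt Q\|\le\|D_k\|+2c\bigl(2\Gamma\|E\|+\|D_k\|\bigr)\le(2+8c)\,\Gamma\|E\|,
\]
and $2+8c<13$. \qed

\medskip
\noindent\textbf{Proof of Theorems \ref{thmH} and \ref{thmK}.}
We first bound the derivative of the absolute value at a matrix $A$ of full rank. For small real $\tau$, the rank of $\mathcal A+\tau\mathcal E$ is constant and its nonzero eigenvalues stay away from $0$. Hence $|\mathcal A+\tau\mathcal E|=f(\mathcal A+\tau\mathcal E)$ for a smooth function $f$ that vanishes near $0$ and equals $|x|$ near each $\pm\sigma_j$. The Daleckii--Krein formula \cite[Theorem~V.3.3]{Bha97} gives
\[
\mathcal D:=\frac{d}{d\tau}\Big|_{\tau=0}|\mathcal A+\tau\mathcal E|=U\bigl([\psi(x_i,x_j)]\circ(U^*\mathcal EU)\bigr)U^* .
\]

Suppose that $m\le n$. The spectrum of $\mathcal A$ is symmetric about $0$. It has at most $2n$ points if $m=n$, and at most $2m+1$ points if $m<n$. So, for every outcome of the odd function $\varphi$ in Lemma~\ref{round}, the numbers $\xi_i=\varphi(x_i)$ and $\eta_j=-\varphi(x_j)$ take at most $N$ values altogether. By \eqref{avg} and Lemma~\ref{mathias},
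\begin{equation}\label{deriv}
\|\mathcal D\|\le\gamma_N\|\mathcal E\|
\end{equation}
in every unitarily invariant norm. In particular, the derivative $\dot H$ of $|A+\tau E|$ at $\tau=0$ satisfies
\begin{equation}\label{derivH}
\|\dot H\|_\infty\le\gamma_N\|E\|_\infty .
\end{equation}

For any $m$ and $n$, differentiating $|A+\tau E|^2$ gives
\begin{equation}\label{lyap}
H\dot H+\dot HH=A^*E+E^*A=H(Q^*E)+(Q^*E)^*H .
\end{equation}
If $m>n$, then $H$ is positive definite and \eqref{lyap} determines $\dot H$. Thus $\dot H$ is also the derivative of the absolute value at the square matrix $H$ in the direction $Q^*E$. So \eqref{derivH} holds in this case too, with $N=2n$.

By continuity, it suffices to prove the inequalities of both theorems when $A$ has full rank. Then $A+\tau E$ has full rank for all but finitely many $\tau\in[0,1]$, and its absolute value is continuous in $\tau$. Integrating \eqref{derivH} along this segment proves the inequality of Theorem~\ref{thmH}. Integrating \eqref{deriv} with $m=n$ proves the first inequality of Theorem~\ref{thmK}. For normal matrices the two direct summands on its left side coincide, and Fan's dominance theorem gives the second.

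For sharpness, take $k,k',v$ and $G_N$ from Lemma~\ref{fold}. Since $k\le m$ and $k'\le n$, padding with zeros reduces the problem to $k\times k'$ matrices. Let $A$ be the $k\times k'$ diagonal matrix with positive entries $\sigma_1,\dots,\sigma_k$, and put $\sigma_{k+1}=0$. Equation \eqref{lyap} determines every entry of $\dot H$ except, when $N$ is odd, the last diagonal entry. That entry is $0$, because the corresponding entry of $|A+\tau E|$ is nonnegative and vanishes at $\tau=0$. Therefore, for real $E=[E_{ij}]$,
\begin{equation}\label{test}
\|\dot H\|_\infty\ge v^*\dot Hv=\sum_{i=1}^k\sum_{j=1}^{k'}v_iv_j\,\frac{2\sigma_i}{\sigma_i+\sigma_j}\,E_{ij}.
\end{equation}
Let $E$ be the subunitary polar factor of $G_N$, and let $\sigma_i=\varepsilon^i$ for $i\le k$. Then $\|E\|_\infty=1$. As $\varepsilon\to0$, we have $2\sigma_i/(\sigma_i+\sigma_j)\to1+\sgn(j-i)$, so the right side of \eqref{test} tends to $\|G_N\|_1=\gamma_N$. Hence no constant below $\gamma_N$ is valid.

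If $m=n$, Lemma~\ref{fold} shows that $\Theta(A+\tau E)$ is real symmetric for all real $\tau$. It has the same absolute value as $A+\tau E$. This proves the remaining sharpness assertions of both theorems. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thmnu}.}
Let $\varphi$ be as in Lemma~\ref{round}, and let $K$ be the number of distinct values among $\varphi(\sigma_1),\dots,\varphi(\sigma_r)$. Since $\varphi$ is monotone, \eqref{prob} gives $\mathbb EK=\nu(A)$.

The numbers $\xi_i=\varphi(x_i)$ take at most $2K+1$ values, which cut the line into at most $2K+2$ open intervals. Move all the numbers $\eta_j=-\varphi(y_j)$ that lie in the same interval to a single point of that interval. This does not change $[\sgn(\xi_i-\eta_j)]$, and it leaves at most $4K+3\le8K$ values altogether. Apply \eqref{doi} with $f(x)=|x|$, and then use \eqref{avg}, Lemma~\ref{mathias}, \eqref{leb} and Jensen's inequality:
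\[
\|H-\wt H\|_\infty\le\bigl\||\mathcal A|-|\wt{\mathcal A}|\bigr\|_\infty\le(\mathbb E\gamma_{8K})\|E\|_\infty\le\Bigl(1+\frac2\pi\log\bigl(4\nu(A)\bigr)\Bigr)\|E\|_\infty .
\]
As $\frac2\pi\log4<1$, the upper bound follows.

For the lower bound, put $j_1=1$, and let $j_{i+1}$ be the first index $j\le r$ with $\sigma_j\le e^{-4}\sigma_{j_i}$, for as long as one exists. This yields indices $j_1<\dots<j_k$, which split the singular values into $k$ consecutive groups. We have
\[
\frac{\sigma_j-\sigma_{j+1}}{\sigma_j+\sigma_{j+1}}\le\min\Bigl\{1,\ \frac12\log\frac{\sigma_j}{\sigma_{j+1}}\Bigr\}.
\]
So the terms within a group contribute at most $2$ to $\nu(A)$, and each of the $k-1$ transitions between groups contributes at most $1$. Thus $\nu(A)\le3k$.

By unitary invariance we may assume that $A$ is diagonal. We perturb only its direct summand $\diag(a_1,\dots,a_k)$, where $a_i=\sigma_{j_i}$, in the direction of the unitary polar factor of $G_{2k}$. For $i\ne j$,
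\[
\Bigl|\frac{2a_i}{a_i+a_j}-1-\sgn(j-i)\Bigr|\le2e^{-4|i-j|},
\]
and the left side vanishes for $i=j$. By \eqref{test} with $N=2k$, and by \eqref{leb},
\[
L(A)\ge\gamma_{2k}-\frac4{e^4-1}\ge\frac2\pi\log\nu(A)+0.96-\frac2\pi\log3-\frac4{e^4-1}.
\]
Since $\frac2\pi\log3<0.7$ and $4/(e^4-1)<0.08$, the lower bound follows. \qed

\begin{thebibliography}{99}

\bibitem{AP11}
A. B. Aleksandrov and V. V. Peller,
Estimates of operator moduli of continuity,
\emph{J. Funct. Anal.} \textbf{261} (2011), 2741--2796.

\bibitem{AHJ87}
T. Ando, R. A. Horn, and C. R. Johnson,
The singular values of a Hadamard product: a basic inequality,
\emph{Linear Multilinear Algebra} \textbf{21} (1987), 345--365.

\bibitem{AY81}
H. Araki and S. Yamagami,
An inequality for Hilbert--Schmidt norm,
\emph{Comm. Math. Phys.} \textbf{81} (1981), 89--96.

\bibitem{Bha97}
R. Bhatia,
\emph{Matrix Analysis},
Graduate Texts in Mathematics, vol.~169, Springer, New York, 1997.

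\bibitem{Bha10}
R. Bhatia,
Modulus of continuity of the matrix absolute value,
\emph{Indian J. Pure Appl. Math.} \textbf{41} (2010), 99--111.

\bibitem{CL08}
X. S. Chen and W. Li,
Variations for the $Q$- and $H$-factors in the polar decomposition,
\emph{Calcolo} \textbf{45} (2008), 99--109.

\bibitem{Dav88}
E. B. Davies,
Lipschitz continuity of functions of operators in the Schatten classes,
\emph{J. London Math. Soc.} (2) \textbf{37} (1988), 148--157.

\bibitem{Hig86}
N. J. Higham,
Computing the polar decomposition---with applications,
\emph{SIAM J. Sci. Statist. Comput.} \textbf{7} (1986), 1160--1174.

\bibitem{Kat73}
T. Kato,
Continuity of the map $S\mapsto|S|$ for linear operators,
\emph{Proc. Japan Acad.} \textbf{49} (1973), 157--160.

\bibitem{Kit86}
F. Kittaneh,
Inequalities for the Schatten $p$-norm. III,
\emph{Comm. Math. Phys.} \textbf{104} (1986), 307--310.

\bibitem{LiR95}
R.-C. Li,
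New perturbation bounds for the unitary polar factor,
\emph{SIAM J. Matrix Anal. Appl.} \textbf{16} (1995), 327--332.

\bibitem{LiW08}
W. Li,
On the perturbation bound in unitarily invariant norms for subunitary polar factors,
\emph{Linear Algebra Appl.} \textbf{429} (2008), 649--657.

\bibitem{LS02}
W. Li and W. W. Sun,
Perturbation bounds of unitary and subunitary polar factors,
\emph{SIAM J. Matrix Anal. Appl.} \textbf{23} (2002), 1183--1193.

\bibitem{Mat93a}
R. Mathias,
Perturbation bounds for the polar decomposition,
\emph{SIAM J. Matrix Anal. Appl.} \textbf{14} (1993), 588--597.

\bibitem{Mat93b}
R. Mathias,
The Hadamard operator norm of a circulant and applications,
\emph{SIAM J. Matrix Anal. Appl.} \textbf{14} (1993), 1152--1167.

\bibitem{Riv90}
T. J. Rivlin,
\emph{Chebyshev Polynomials: From Approximation Theory to Algebra and Number Theory},
2nd ed., Wiley, New York, 1990.

\bibitem{XZ25}
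Z. Xu and T. Zhang,
Sharp Frobenius-norm perturbation bounds for subunitary and positive polar factors,
arXiv:2507.14940 (2025).

\bibitem{Zhu18}
L. Zhu, W.-W. Xu, H. Liu, and L.-J. Ma,
New perturbation bounds in unitarily invariant norms for subunitary polar factors,
\emph{Electron. J. Linear Algebra} \textbf{34} (2018), 231--239.

\end{thebibliography}

\end{document}
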